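# Every real number is a sum of two numbers with strictly increasing partial quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every real number is a sum of two irrationals whose partial quotients are strictly increasing. This answers a question of Shulga and of Gayfulin and Nesharim. We also determine how fast the partial quotients can grow for a typical number. Almost every real number is a sum of two numbers satisfying $a_{n+1}\ge\lambda a_n$ for all large $n$ if and only if $\lambda<256$. Without monotonicity, the optimal growth rate is $(n!)^{4+o(1)}$.

## 1. Introduction

Write $x=[a_0;a_1(x),a_2(x),\dots]$ for the regular continued fraction of $x$. We call $a_1,a_2,\dots$ its *digits*. Let
$$J=\{x\in(0,1)\setminus\mathbb Q:\ a_1(x)<a_2(x)<\cdots\}.$$
Ramharter [9], refining a theorem of Good [4], proved that $J$ has Hausdorff dimension $1/2$. This is the critical dimension for sums of two sets.

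### Previous results

Hall [5] proved that every real number is a sum of two numbers with digits at most $4$. Cusick [1] proved that every real number is a sum, and every real number $\ge1$ a product, of two numbers with digits at least $2$.

Shulga [10] introduced a greedy algorithm that writes each number in $[0,1/(k-1)]$ as a sum of two numbers with digits at least $k$. He asked whether every number in $(0,1]$ is a sum of two numbers whose digits tend to infinity. As a stronger version, he asked whether the digits can be (eventually) strictly increasing [10, Problem 6.2 and the remark after it].

Gayfulin and Nesharim [2] answered the first question, allowing rational summands. They showed that Shulga's algorithm gives $a_n\ge n$ for both summands. They also showed that its digits need not be monotone, and that for some inputs they grow only linearly. In [3] they proved the Laurent series analogue of the stronger statement and posed the real case as an open problem.

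**Problem** ([3, §1]). Let $G'$ be the set of real numbers whose finite or infinite sequence of digits is strictly increasing. Is $G'+G'=\mathbb R$?

To our knowledge, these are the best earlier results on monotonicity and on growth.

### New results

The answer is yes, and rational summands are not needed.

**Theorem 1.** *We have $(0,1]\subset J+J$. Hence every real number is a sum of two elements of $J+\mathbb Z$. Moreover, every real number $\ge1$ is a product of two elements of $J+\mathbb Z$.*

For $\lambda>1$, let $J_\lambda$ be the set of real irrationals with $a_{n+1}\ge\lambda a_n$ for all large $n$.

**Theorem 2.** *The set $J_\lambda+J_\lambda$ has full Lebesgue measure if $\lambda<256$, and measure zero if $\lambda\ge256$.*

**Theorem 3.** *For almost every $\alpha\in\mathbb R$ the following hold.*

(a) *There are irrationals $x,y$ with $x+y=\alpha$ such that $a_n(x)=(n!)^{4+o(1)}$ and $a_n(y)=(n!)^{4+o(1)}$.*

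(b) *For all irrationals $x,y$ with $x+y=\alpha$ and every $\varepsilon>0$, we have $\min(a_n(x),a_n(y))<(n!)^{4+\varepsilon}$ for all large $n$.*

We do not decide whether $J_\lambda+J_\lambda$ is all of $\mathbb R$ for some $\lambda>1$.

### Method

Our starting point is the ordered summation of Nakajima, Takahasi and Wang [8, Lemma 2.3]. To compute dimensions of subsets of $J$, they estimate
$$\sum_{a_1<\dots<a_n}(a_1\cdots a_{n-1})^{-2s}a_n^{-\gamma}$$
by summing out the last digit, so that its surplus exponent passes to the preceding digit. At the critical value $s=1/2$ the exponent $\gamma$ reproduces itself, and the constant gained at each step becomes decisive. For sums of two numbers the relevant exponent is $\gamma=5/4$, and the step reads
$$\sum_{b\ge\lambda a}b^{-5/4}=4\lambda^{-1/4}a^{-1/4}\bigl(1+O(1/a)\bigr).\tag{1.1}$$
This is the origin of the constant $256$. The digit distribution defined by (1.1) is used in both halves of Theorem 2.

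The existence statements in Theorems 2 and 3 also need a second moment argument, given in §4. The proof of Theorem 1 is elementary and independent of the rest. It supplements Shulga's greedy step with steps that exchange the roles of the two summands.

We use the standard facts $q_n=a_nq_{n-1}+q_{n-2}$ and $|x-p_n/q_n|\le1/(q_nq_{n+1})$ about convergents. The cylinder $I(a_1,\dots,a_n)$ has length at most $q_n^{-2}$. See [6].

## 2. Proof of Theorem 1

### States

We choose the digits of the two numbers a few at a time. Let $\xi,\eta$ be their undetermined tails, taken in either order. Let $a$ and $b$ be the digits immediately preceding $\xi$ and $\eta$, or $0$ if there is none. The equation to be solved will be a Möbius relation
$$(\xi-A)(\eta-B)=K.\tag{2.1}$$
We call $(A,B,K;a,b)$ the *state*.

To *give $\xi$ the digit $d$* means to substitute $\xi=d+1/\xi'$. If $t=A-d\ne0$, direct calculation shows that this changes (2.1) by
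$$(A,B,K)\mapsto\bigl(1/t,\ B-K/t,\ -K/t^2\bigr).\tag{2.2}$$
The rule for $\eta$ is symmetric.

Consider the conditions
$$A\ge a+1,\qquad B\ge1,\qquad K\ge AB,\qquad K\ge b.\tag{H}$$
A state is *good* if it satisfies (H) and also $A\ge3$ and $K\ge(A+1)B$.

**Lemma 4.** *From a good state one can append digits, keeping both sequences strictly increasing, so as either to reach another good state or to complete both sequences to an infinite solution.*

*Proof.* Put $n=\lfloor A\rfloor>a$ and $v=A-n$. For real $z$, let $\langle z\rangle\in(0,1]$ be congruent to $z$ modulo $1$. Stars denote the new state.

**Case 1: $v\ge1/(n+1)$.** This is essentially Shulga's step. We use only (H) and $K\ge n+1$.

Put $u=1-v$ and $w=\langle B+K/u\rangle$. Give $\xi$ the digit $a^*=n+1$, and give $\eta$ the digit $b^*=B+K/u-w$. By (2.2),
$$A^*=\frac K{u^2w}-\frac1u,\qquad B^*=\frac1w,\qquad K^*=\frac K{u^2w^2}.\tag{2.3}$$
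Any triple of this form with $0<u,w\le1$ satisfies $B^*\ge1$ and $K^*\ge(A^*+1)B^*$.

Since $1/u\ge1+1/n$, we have $K/u>K+1$. Hence $b^*\ge K/u>b$, and
$$A^*\ge\frac{K/u-1}{u}>K+1\ge a^*+1\ge3.$$
Also
$$K^*\ge\frac Ku+\frac Kn\ge\frac Ku+B\ge b^*.$$
So the new state is good.

**Case 2: $0<v<1/(n+1)$.** We use only (H).

Put $w=\langle1/v\rangle$. Give $\xi$ the two digits $n$ and $n'=1/v-w>n$. Then exchange the names of the two tails. The new state has $a^*=b$, $b^*=n'$ and
$$A^*=B-\frac Kv+\frac K{v^2w},\qquad B^*=\frac1w,\qquad K^*=\frac K{v^2w^2}.$$
As $1/v>2$, we have $A^*\ge B+2K\ge\max(3,b+1)$. Also $K/v\ge B+1$, which gives $K^*\ge(A^*+1)B^*$. Finally $K^*\ge1/v\ge n'$. So the new state is good.

In the remaining cases $A=n\ge3$, so $K\ge(n+1)B\ge4B\ge4$. Put $w=\langle B+K\rangle$.

**Case 3: $v=0$ and $w\le(n+1)/(n+3)$.** Make the moves of Case 1 with $u=1$. Then $b^*=B+K-w>b$. Since $K/w\ge K+2B$, we get $A^*=K/w-1\ge n+2$ and $K^*\ge b^*$. The new state is good.

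**Case 4: $v=0$ and $w>(n+1)/(n+3)$.** For an integer $d$ put
$$u(d)=\lceil B+Kd\rceil-(B+Kd).$$
Then $u(1)=1-w<2/(n+3)$. We claim that some $d>n$ satisfies one of the following:

- (i) $K$ is rational and $u(d)=0$;
- (ii) $u(d)>0$, and $z=1/u(d)$ satisfies $z>3$ and $d<3z-3$.

Suppose $K$ is rational with reduced denominator $N$. The minimum of $u(d)$ is less than $1/N$, is at most $u(1)$, and is attained with $n<d\le n+N$. If it is zero, we have (i). Otherwise $z>N$ and $z>(n+3)/2$, which gives (ii).

Suppose $K$ is irrational, and take a convergent of $K$ with denominator $N>2n+6$. The points $B+Kd$ with $n<d\le n+N$ cut $\mathbb R/\mathbb Z$ into arcs shorter than $2/N$. So one of them has $0<u(d)<2/N$, which gives (ii). This proves the claim.

Give $\xi$ the digits $n,d$, and call the remaining tail $\xi''$. The relation becomes
$$(\eta-B-Kd)\,\xi''=K.$$
Give $\eta$ the digit $e=\lceil B+Kd\rceil>b$, with remaining tail $\eta'$.

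In case (i) the relation is now $\xi''=K\eta'$. Write $K=M/N$. A solution is
$$\eta'=[Nt_1;Mt_2,Nt_3,\dots],\qquad \xi''=[Mt_1;Nt_2,Mt_3,\dots].\tag{2.4}$$
Both digit sequences are strictly increasing if the integers $t_j$ are large and grow fast enough. This completes the expansions.

In case (ii), give $\xi''$ the digit $b^*=Kz-\langle Kz\rangle\ge4z-1>d$, and exchange the names of the tails. The new state has $a^*=e$. It has the form (2.3), with $1/z$ and $\langle Kz\rangle$ in place of $u$ and $w$. Clearly $K^*\ge b^*$. Moreover
$$\frac{e+1+z}{K}\le d+\frac{z+3}{4}<\frac{13z-9}{4}=z^2-(z-1)\Bigl(z-\frac94\Bigr)<z^2.$$
Hence $A^*\ge Kz^2-z\ge e+1\ge3$, and the state is good. ∎

Suppose the lemma is applied infinitely often without finishing. Each step gives $\xi$ a digit, and either gives $\eta$ a digit or exchanges the tails. So both sequences become infinite.

In a good state, any $\xi>A$ gives a solution of (2.1) with $\xi,\eta>1$. Thus the original equation has solutions sharing arbitrarily many digits with the two limit numbers. By continuity, the limit numbers solve it. It remains to start the process.

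### Sums

For $0<\alpha\le1$, the equation $1/\xi+1/\eta=\alpha$ is (2.1) with
$$A=B=1/\alpha,\qquad K=A^2,\qquad a=b=0.$$
Condition (H) holds. If $A\notin\mathbb Z$, then Case 1 or Case 2 leads to a good state. The extra hypothesis in Case 1 holds because there $K\ge(n+\frac1{n+1})^2\ge n+1$. If $A=n\in\mathbb Z$, then $B$ and $K$ are integers, and the construction of Case 4(i) works with $d=n+1$.

For example, the procedure gives
$$\tfrac35=[0;2,22,23,25t_1,t_2,25t_3,\dots]+[0;9,576,t_1,25t_2,t_3,\dots].$$

### Products

We have $1=[1;2,3,\dots]\cdot[0;1,2,3,\dots]$. For $\alpha>1$ put $w=\langle\alpha\rangle$ and $c=\alpha-w\ge1$. The equation $(1+1/\xi)(c+1/\eta)=\alpha$ is (2.1) with
$$A=c/w,\qquad B=1/w,\qquad K=(A+1)B,\qquad a=b=0.$$
This state is good if $A\ge3$. If $A\notin\mathbb Z$, then Case 1 or Case 2 applies. If $A\in\{1,2\}$, then $B=A/c$ and $K$ are integers, and the construction of Case 4(i) works with $d=A+1$. Theorem 1 is proved. ∎

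## 3. Upper bounds

### Proof of Theorem 2 for $\lambda\ge256$

Let $\mathcal K$ be the set of irrationals in $(0,1)$ with $a_{n+1}\ge256a_n$ for all $n\ge1$. The set $J_{256}$ is a countable union of Lipschitz images of $\mathcal K$. So it suffices to prove $\mathcal H^1(\mathcal K\times\mathcal K)=0$, where $\mathcal H^1$ is one-dimensional Hausdorff measure.

Define a probability measure $\mu$ on $\mathcal K$ by choosing the digits successively. Each permitted value $b$ of the next digit has probability proportional to $b^{-5/4}$. By (1.1), the normalising sum after the digit $a$ is $a^{-1/4}(1+O(1/a))$. Since $\sum1/a_i\le2$ on $\mathcal K$, every cylinder meeting $\mathcal K$ satisfies
$$\mu(I(a_1,\dots,a_n))\asymp(a_1\cdots a_n)^{-1}a_n^{-1/4}\asymp q_n^{-1}a_n^{-1/4}.\tag{3.1}$$

For $x\in\mathcal K$ put $\rho_n=\rho_n(x)=1/(q_{n-1}q_n)$. We claim that
$$\mu(B(x,2\rho))\gg\rho^{1/2}a_n^{-1/4}\quad\text{for }\rho_{n+1}\le\rho\le\rho_n,\tag{3.2}$$
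$$\mu(B(x,2\rho_n))\gg\rho_n^{1/2}a_n^{1/4}.\tag{3.3}$$

Put $t=\rho q_n^2\le2a_n$. If $t\ge1$, the ball contains the cylinders $I(a_1,\dots,a_{n-1},b)$ with $a_n\le b\le a_n+t$. By (3.1), their total mass is
$$\gg tq_n^{-1}a_n^{-1/4}=t^{1/2}\rho^{1/2}a_n^{-1/4}.$$
This gives (3.2). It also gives (3.3), because $t\ge a_n$ when $\rho=\rho_n$.

If $t<1$, consider the points of $I(a_1,\dots,a_n)$ whose next digit is at least $256a_n/t$. They lie within $\rho$ of $p_n/q_n$, as does $x$. They carry a proportion $\gg t^{1/4}\ge t^{1/2}$ of the mass (3.1). This proves (3.2).

For $x,y\in\mathcal K$ put
$$\Theta(\rho)=\rho^{-1}\mu(B(x,2\rho))\,\mu(B(y,2\rho)).$$
Given a large $n$, choose $m$ and then $j$ such that
$$\rho_{m+1}(y)\le\rho_n(x)<\rho_m(y),\qquad\rho_{j+1}(x)<\rho_m(y)\le\rho_j(x).$$
Then $j<n$, and $m\to\infty$ with $n$. By (3.2) and (3.3),
$$\Theta(\rho_n(x))\,\Theta(\rho_m(y))\gg\Bigl(\frac{a_n(x)}{a_m(y)}\cdot\frac{a_m(y)}{a_j(x)}\Bigr)^{1/4}\ge\Bigl(\frac{a_n(x)}{a_{n-1}(x)}\Bigr)^{1/4}.$$
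So $\limsup_{\rho\to0}\Theta(\rho)\gg1$ everywhere on $\mathcal K\times\mathcal K$. This upper limit is infinite unless $x$ lies in the set $\mathcal K_0$ where the ratios $a_n/a_{n-1}$ are bounded.

We have $\mu(\mathcal K_0)=0$. Indeed, for each $M$, the conditional probability that the next ratio exceeds $M$ is bounded below by a positive constant.

We now use the density theorem [7, Theorem 6.9]: if $\nu$ is a finite Borel measure on $\mathbb R^2$ and $\limsup_{r\to0}\nu(B(z,r))/r\ge c$ for all $z\in F$, then $\mathcal H^1(F)\ll\nu(F)/c$. Take $\nu=\mu\times\mu$. It follows that both $\mathcal K_0\times\mathcal K$ and $(\mathcal K\setminus\mathcal K_0)\times\mathcal K$ are $\mathcal H^1$-null. ∎

### Proof of Theorem 3(b)

By integer translation it suffices to treat $x,y\in(0,1)$, and we may fix $\varepsilon$. Let $F_N$ be the set of sums $x+y$ with $a_N(x),a_N(y)\ge(N!)^{4+\varepsilon}$. Primes denote the convergents of $y$.

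Attach the key $q_{n-1}q_n$ to $a_n(x)$, and the key $q'_{m-1}q'_m$ to $a_m(y)$. Consider the digits with key at most $\min(q_{N-1}q_N,\,q'_{N-1}q'_N)$. They all have index at most $N$, and the largest of them, $a$, is at least $(N!)^{4+\varepsilon}$.

By symmetry suppose $a=a_n(x)$. Let $m\ge0$ be maximal with $q'_{m-1}q'_m\le q_{n-1}q_n$, where $q'_{-1}=0$. Put $j=m$ if $q'_m\le\sqrt a\,q_{n-1}$, and $j=m-1$ otherwise. Then
$$\Bigl|x+y-\frac{p_{n-1}}{q_{n-1}}-\frac{p'_j}{q'_j}\Bigr|\le\frac2{\sqrt a\,q_{n-1}q'_j}.$$
Indeed, the left side is at most $2/(q_{n-1}q_n)$ in the first case, and at most $2/(q'_{m-1}q'_m)$ in the second.

Both fractions have at most $N$ digits, each at most $a$. If $e^h\le a<e^{h+1}$, the sum of $1/q$ over all such expansions is at most $\sum_{i\le N}(h+2)^i\le2(h+2)^N$. Hence the outer measure of $F_N$ is
$$\ll\sum_{h\ge\lfloor(4+\varepsilon)\log N!\rfloor}e^{-h/2}(h+2)^{2N}=\exp\Bigl(-\frac\varepsilon2N\log N+O(N\log\log N)\Bigr).$$
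The Borel–Cantelli lemma completes the proof. ∎

## 4. A criterion for almost all numbers

A *scheme* consists of the following data.

- A family of finite words $\mathbf B=(B_0,\dots,B_k)$ whose letters are intervals $[\beta,\beta')$ with $0<\beta<\beta'<\infty$. The family contains the empty word and is closed under taking prefixes. Each word has a finite nonzero number of one-letter extensions $\mathbf BB$, and their last letters are pairwise disjoint.
- Positive weights with $W(\emptyset)=1$ and $\sum_BW(\mathbf BB)\,|B|=W(\mathbf B)$.
- Numbers $T_k\ge1$ with $\liminf k^{-1}\log T_k>0$ and $\log T_{k+1}\sim\log T_k$.

For quantities at level $k$, write $X\lesssim Y$ if $X\le C_\varepsilon T_k^\varepsilon Y$ for every $\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$ and the scheme. Write $X\approx Y$ if $X\lesssim Y\lesssim X$. The meaning is the same at levels $k$ and $k+1$. We require, for all words $(B_0,\dots,B_k)$:

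- **(S1)** the endpoints and the length of $B_k$ are $\approx1$;
- **(S2)** $W(B_0,\dots,B_k)\approx T_k^{-1}$;
- **(S3)** $u_0\cdots u_k\lesssim T_k^{-5}$ whenever $u_j\in B_j$ for all $j$.

By (S1) and disjointness, each word has $\lesssim1$ one-letter extensions.

**Proposition 5.** *Fix a scheme. For almost every $\alpha$ there are a positive integer $Q$, an infinite word $(B_k)$ with all prefixes in the scheme, points $u_k\in B_k$, and a decomposition*
$$\alpha=[c_0;c_1,\dots,c_l,d_2,d_4,\dots]+[0;d_1,d_3,\dots]\tag{4.1}$$
*such that $|d_k-R_{k-1}R_k|\le1$ for all $k\ge1$, where $R_k=Q/(u_0\cdots u_{k-1})$.*

The rest of this section is the proof. Fix a reduced fraction $P/Q=[c_0;c_1,\dots,c_l]$ with $Q$ large, and put
$$r_k=QT_k^5,\qquad\delta_k=r_k^{-1/4}.$$
No implied constant depends on $P/Q$. We use repeatedly that, for fixed $c>0$, a quantity $\lesssim r_k^{-c}$ is as small as we wish, uniformly in $k$, once $Q$ is large.

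### Nodes and children

In (4.1), let $Q_k$ be the denominator of the convergent ending with $d_k$. Put $Q_0=Q$, $Q_{-1}=1$ and $Q_{-3}=0$, and let $Q_{-2}$ be the denominator of $[c_0;c_1,\dots,c_{l-1}]$. Then $Q_k=d_kQ_{k-2}+Q_{k-4}$. Define
$$R_k=Q_k/Q_{k-1},\qquad u_k=R_k/R_{k+1},\qquad\ell_k=Q_k^{-2}.$$
These satisfy $R_k=Q/(u_0\cdots u_{k-1})$ and $|d_k-R_{k-1}R_k|\le1$.

Let $S_k$ be the sum of the two convergents determined by $d_1,\dots,d_k$. Then $S_0=P/Q$ and
$$S_{k+1}=S_k+\frac{s_k}{Q_{k+1}Q_{k-1}}=S_k+s_ku_k\ell_k.$$
The signs $s_k=\pm1$ depend only on $k$ and $l$.

A *node* of level $k$ is a tuple $\omega=(d_1,\dots,d_k;B_0,\dots,B_k)$ whose word belongs to the scheme and which satisfies $u_j\in B_j$ for $j<k$. Write $S_\omega,R_\omega,\ell_\omega,W_\omega$ for its level-$k$ data. Put
$$I_\omega=S_\omega+s_k\ell_\omega B_k,\qquad\Phi_\omega(\alpha)=\frac{s_kR_\omega^2\ell_\omega}{\alpha-S_\omega}-\frac{Q_{k-3}}{Q_{k-1}}.$$
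By (S3), $R_\omega\gtrsim r_k$. By (S1), for $\alpha\in I_\omega$ we have
$$|I_\omega|\approx|\alpha-S_\omega|\approx\ell_\omega,\qquad\Phi_\omega(\alpha)\approx R_\omega^2,\qquad|\Phi_\omega'(\alpha)|\approx R_\omega^2/\ell_\omega.\tag{4.2}$$

Append to $\omega$ an integer $d\in\Phi_\omega(I_\omega)$ and a permitted letter $B$, and call the result $\tau$. Put $D=Q_{k+1}/Q_{k-1}\approx R_\omega^2$. Direct substitution gives
$$\Phi_\omega(S_\tau+t\ell_\tau)=d-\frac{s_kt}{1+s_kt/D}.\tag{4.3}$$
In particular $S_\tau\in I_\omega$, so $\tau$ is a node, and $\ell_\tau\approx\ell_\omega/R_\omega^2$. We call $\tau$ a *child* of $\omega$ if both $I_\tau$ and $[S_\tau-\ell_\tau,S_\tau+\ell_\tau]$ lie in $I_\omega$.

An *arc function* is the indicator of an arc of $\mathbb R/\mathbb Z$ minus the length of that arc. Up to a null set,
$$f_B(z)=\sum_{d\in\mathbb Z}\mathbf 1_B\bigl(s_ks_{k+1}(d-z)\bigr)-|B|$$
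is an arc function. We claim that
$$\sum_{\substack{\tau\text{ child of }\omega\\ \text{with last letter }B}}\mathbf 1_{I_\tau}=\mathbf 1_{I_\omega}\bigl(|B|+f_B\circ\Phi_\omega\bigr)+e_{\omega,B},\tag{4.4}$$
where $|e_{\omega,B}|\lesssim1$ and $e_{\omega,B}$ vanishes outside a subset of $I_\omega$ of measure $\lesssim r_k^{-2}\ell_\omega$.

Indeed, by (4.3), $\Phi_\omega(I_\tau)$ agrees with $d-s_ks_{k+1}B$ up to endpoint errors $\lesssim R_\omega^{-2}$. There are $\lesssim R_\omega^2$ relevant integers $d$. All of them give children, apart from $\lesssim1$ near the ends of $\Phi_\omega(I_\omega)$. So the exceptional set has measure $\lesssim1$ in the coordinate $\Phi_\omega$. Only $\lesssim1$ integers contribute at any one point. Now (4.2) gives the claim.

An arc function $f$ has a bounded primitive, and $\Phi_\omega'$ is monotone on $I_\omega$. Integration by parts therefore gives
$$\Bigl|\int_If\circ\Phi_\omega\Bigr|\lesssim r_k^{-2}\ell_\omega\quad\text{for every interval }I\subset I_\omega.\tag{4.5}$$

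### Pairs of nodes

Two distinct nodes $\omega,\omega'$ of level $k$ are *resonant* if their intervals meet and
$$|S_\omega-S_{\omega'}|<\delta_k\max(\ell_\omega,\ell_{\omega'}).$$

**Lemma 6.** *Let $\omega,\omega'$ be distinct, non-resonant nodes of level $k$, and let $I=I_\omega\cap I_{\omega'}$. For all arc functions $f,g$,*
$$\Bigl|\int_I(f\circ\Phi_\omega)(g\circ\Phi_{\omega'})\Bigr|\lesssim\delta_k^2\min(\ell_\omega,\ell_{\omega'}).$$

*Proof.* Assume $I\ne\emptyset$ and $\ell:=\ell_\omega\le\ell_{\omega'}$. Write $\Phi=\Phi_\omega$, $\Psi=\Phi_{\omega'}$ and $r=r_k$.

If $|\Phi(I)|<1$, then $|I|\lesssim r^{-2}\ell$. If $|\Psi(I)|<1$, then $g\circ\Psi$ has at most two jumps on $I$, and (4.5) applies. So assume that both images have length at least $1$.

By (4.2), every $1$-periodic function $F$ then satisfies $\int_I|F\circ\Phi|^2\lesssim|I|\int_0^1|F|^2$, and likewise for $\Psi$. Arc functions have mean zero and Fourier coefficients $O(1/|h|)$. By Cauchy–Schwarz, replacing $f$ and $g$ by their Fourier sums over $0<|h|\le r$ costs $\lesssim r^{-1/2}\ell=\delta_k^2\ell$.

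For nonzero integers $h,h'$ put $\psi=h\Phi+h'\Psi$. Then
$$\psi''(\alpha)+\frac{2\psi'(\alpha)}{\alpha-S_{\omega'}}=2h\Phi'(\alpha)\,\frac{S_{\omega'}-S_\omega}{(\alpha-S_\omega)(\alpha-S_{\omega'})}.$$
By (4.2) and non-resonance, the right side has modulus $\gtrsim\delta_kr^2/\ell^2$. Also $|\alpha-S_{\omega'}|\gtrsim\ell$. Hence, for large $Q$,
$$\max\bigl(\ell|\psi'|,\ \ell^2|\psi''|\bigr)\ge r^{3/2}\quad\text{on }I.$$

Since $\psi$ is a rational function of bounded degree, $I$ splits into $O(1)$ intervals on each of which $\psi'$ is monotone and one of the two lower bounds holds throughout. Van der Corput's lemma [11, Ch. VIII, §1.2] bounds $\int e^{2\pi i\psi}$ over an interval by $O(1/\min|\psi'|)$ when $\psi'$ is monotone, and also by $O((\min|\psi''|)^{-1/2})$. Therefore $\int_Ie^{2\pi i\psi}=O(r^{-3/4}\ell)$.

Summing against the Fourier coefficients gives $O(\ell r^{-3/4}\log^2r)=O(\delta_k^2\ell)$. ∎

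**Lemma 7.** *Two children of one node are never resonant. If $\omega,\omega'$ are as in Lemma 6, and $\mathcal R$ is the set of children of $\omega$ that are resonant with some child of $\omega'$, then*
$$\sum_{\tau\in\mathcal R}\ell_\tau\lesssim\delta_k\min(\ell_\omega,\ell_{\omega'}).$$

*Proof.* Let $\tau,\tau'$ be resonant nodes of level $k+1$. A common point of their intervals has distance $\approx\ell_\tau$ from $S_\tau$ and distance $\approx\ell_{\tau'}$ from $S_{\tau'}$. For large $Q$, resonance makes these two distances agree within a factor $2$. Thus
$$\ell_\tau\approx\ell_{\tau'},\qquad|S_\tau-S_{\tau'}|\lesssim\delta_k\ell_\tau.\tag{4.6}$$

If $\tau,\tau'$ have the same parent, then (4.2) and (4.3) show that their last digits differ by $\lesssim\delta_k$, so these digits are equal. Their last letters are then disjoint, and so are their intervals. This contradiction proves the first assertion.

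For the second, assume $\mathcal R\ne\emptyset$. Put $I=I_\omega\cap I_{\omega'}$ and $\ell=\min(\ell_\omega,\ell_{\omega'})$. For $\tau\in\mathcal R$ let
$$N_\tau=[S_\tau-\delta_k\ell_\tau,\ S_\tau+\delta_k\ell_\tau].$$
By (4.6) and the definition of a child, $N_\tau\subset I$. On $N_\tau$, both $\Phi_\omega$ and $\Phi_{\omega'}$ are within $\delta'$ of an integer, for some $\delta'\approx\delta_k$ independent of $\tau$. The intervals $N_\tau$ overlap $\lesssim1$ times, because different last digits give disjoint intervals.

Let $\chi_1$ and $\chi_2$ be the indicators of the sets where $\Phi_\omega$ and $\Phi_{\omega'}$, respectively, are within $\delta'$ of an integer. By (4.6), on $I$ we have $1/|\Phi_\omega'|\approx1/|\Phi_{\omega'}'|\lesssim\ell$. Hence $\int_I\chi_i\lesssim\delta_k\ell$ for $i=1,2$. Now
$$\chi_1\chi_2\le(\chi_1-2\delta')(\chi_2-2\delta')+2\delta'(\chi_1+\chi_2).$$
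Applying Lemma 6 to the first term gives
$$\delta_k\sum_{\tau\in\mathcal R}\ell_\tau\lesssim\int_I\chi_1\chi_2\lesssim\delta_k^2\ell.\qquad∎$$

### The second moment argument

Let $\mathcal T_0$ be the set of all nodes of level $0$. Their intervals are disjoint. Given $\mathcal T_k$, let $\mathcal C_{k+1}$ be the set of all children of its nodes. Form $\mathcal T_{k+1}$ by deleting every member of $\mathcal C_{k+1}$ that is resonant with another member. Thus no $\mathcal T_k$ contains a resonant pair. Put
$$g_k=\sum_{\omega\in\mathcal T_k}W_\omega\mathbf 1_{I_\omega},\qquad\tilde g_{k+1}=\sum_{\tau\in\mathcal C_{k+1}}W_\tau\mathbf 1_{I_\tau}.$$

From now on, integrals and norms refer to the measure $Q^2\,d\alpha$. Then $\int g_0=1$ and $\|g_0\|_2=O(1)$. All the $g_k$ vanish outside $[P/Q,\,P/Q+C_0Q^{-2}]$, where $C_0$ depends only on the scheme. Define
$$L_k=Q^2\sum_{\omega\in\mathcal T_k}\ell_\omega,\qquad\Sigma_k=Q^2\sum_{\substack{\omega,\omega'\in\mathcal T_k\\ I_\omega\cap I_{\omega'}\ne\emptyset}}\min(\ell_\omega,\ell_{\omega'}).$$
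We claim that
$$L_k\lesssim T_k\|g_k\|_2,\qquad\Sigma_k\lesssim T_k^2\|g_k\|_2^2.\tag{4.7}$$

The first bound follows from (S2) and Cauchy–Schwarz. For the second, let $3I$ denote the concentric triple of an interval $I$. If two intervals meet, the triple of the longer contains the shorter. So $\Sigma_k\lesssim\|\sum\mathbf 1_{3I_\omega}\|_2^2$.

The uncentred Hardy–Littlewood maximal operator $M$ is bounded on $L^2$, and $\int_{3I}|\phi|\le3\int_IM\phi$. By duality, $\|\sum\mathbf 1_{3I_\omega}\|_2\ll\|\sum\mathbf 1_{I_\omega}\|_2$. Now (S2) gives (4.7).

By (4.4) and the consistency of the weights,
$$\tilde g_{k+1}-g_k=\sum_{\omega\in\mathcal T_k}\sum_BW(\mathbf B_\omega B)\bigl(\mathbf 1_{I_\omega}\cdot f_B\circ\Phi_\omega+e_{\omega,B}\bigr),\tag{4.8}$$
where $\mathbf B_\omega$ is the word of $\omega$. We square the sum of the oscillating terms and the sum of the error terms separately.

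- Oscillating terms with $\omega=\omega'$ contribute $\lesssim T_k^{-2}L_k$.
- Oscillating terms with $\omega\ne\omega'$ contribute $\lesssim T_k^{-2}\delta_k^2\Sigma_k$, by Lemma 6.
- The error terms contribute $\lesssim T_k^{-2}r_k^{-2}\Sigma_k$, since each product is supported in the smaller of two supports.

By (4.7) and $\delta_k\le T_k^{-5/4}$, we obtain
$$\|\tilde g_{k+1}-g_k\|_2\lesssim T_k^{-1/2}(1+\|g_k\|_2).$$
Since $0\le g_{k+1}\le\tilde g_{k+1}$, it follows that
$$1+\|g_{k+1}\|_2\le\bigl(1+O(T_k^{-1/3})\bigr)(1+\|g_k\|_2).$$
The $T_k$ grow at least exponentially. So $\|g_k\|_2\le C_1$, with $C_1$ independent of $k$ and $P/Q$.

Next we bound the loss of mass. By (4.5), (4.7) and (4.8),
$$\Bigl|\int(\tilde g_{k+1}-g_k)\Bigr|\lesssim T_k^{-1}r_k^{-2}L_k\lesssim r_k^{-2}.$$
Resonant children have parents whose intervals meet. So Lemma 7 and (4.7) give
$$\int(\tilde g_{k+1}-g_{k+1})\lesssim T_k^{-1}\delta_k\Sigma_k\lesssim T_k\delta_k=(QT_k)^{-1/4}.$$
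The total loss is $O(Q^{-1/4})$. Hence, for large $Q$, we have $\int g_k\ge1/2$ for every $k$.

By Cauchy–Schwarz, the set $\{g_k>0\}$ has Lebesgue measure at least $(2C_1Q)^{-2}$. These sets decrease with $k$, so their intersection $E_{P/Q}$ satisfies the same bound.

If $\alpha\in E_{P/Q}$, König's lemma gives an infinite chain of nodes whose intervals contain $\alpha$. Along this chain $S_k\to\alpha$. So $\alpha$ has the required decomposition.

Finally, let $E$ be the union of the sets $E_{P/Q}$ over all reduced fractions with $Q$ large. Let $\beta$ be irrational, and let $P/Q$ be a convergent of $\beta$ with $Q$ large. Then $E$ fills a fixed positive proportion of the ball about $\beta$ of radius $(C_0+1)Q^{-2}$. So no irrational is a density point of $\mathbb R\setminus E$. By Lebesgue's density theorem, $E$ has full measure. Proposition 5 is proved. ∎

## 5. The existence statements

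### Proof of Theorem 3(a)

Put $T_k=\prod_{j=0}^k\log(j+3)$. For every sequence of integers $t_k\in\{0,\dots,k\}$, define
$$B_k=\frac{\log(k+3)}{k+2}\,2^{t_k-t_{k+1}}\cdot[1,2),\qquad W(B_0,\dots,B_k)=\frac{2^{t_{k+1}}}{T_k}.$$
Given $t_0,\dots,t_k$, the $k+2$ choices of $t_{k+1}$ give disjoint intervals, and the weights are consistent.

Since $\log T_k\sim k\log\log k$, every factor $e^{O(k)}$ is $\approx1$. So (S1) and (S2) hold. Also
$$u_0\cdots u_k=e^{O(k)}\,T_k/k!,$$
which gives (S3).

Proposition 5 now gives decompositions with $\log R_k\sim k\log k$, and hence $\log d_k\sim2k\log k$. The $n$th digit of either summand is $d_{2n+O(1)}$. Its logarithm is therefore asymptotic to $4n\log n$. ∎

### A volume estimate

**Lemma 8.** *Let $1<\lambda<256$. For all large $m$ there is an open set $\Omega\subset(0,\infty)^m$ of volume greater than $2$ such that every concatenation $(u_k)$ of vectors from $\Omega$ satisfies*
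$$u_{k-1}u_k^2u_{k+1}\le1/\lambda.\tag{5.1}$$

*Proof.* Let $X_1,\dots,X_m$ be independent, each with density $\frac14e^{-(x+4)/4}$ on $(-4,\infty)$. This is the limiting law of $\log(a_{n+1}/a_n)$ under the measure $\mu$ of §3, shifted to have mean $0$. Its variance is $16$.

Let $V\subset\mathbb R^m$ be spanned by the vectors $((-1)^k)_k$ and $((-1)^kk)_k$. Let $\Pi$ be the orthogonal projection onto $V$, so that $\mathbb E\|\Pi X\|_2^2=32$. By Chebyshev's inequality, the set
$$\mathcal X=\Bigl\{X\in(-4,\infty)^m:\ \Bigl|\sum X_k\Bigr|<8\sqrt m,\ \ \|\Pi X\|_2<12\Bigr\}$$
has probability at least $1-\frac14-\frac29>\frac12$. On $\mathcal X$ the joint density is at most $(4e)^{-m}e^{2\sqrt m}$.

Let $\mathcal X'$ be the orthogonal projection of $\mathcal X$ to $V^\perp$. The fibres lie in discs of radius $12$. So $\mathcal X'$ has $(m-2)$-dimensional volume at least $(4e)^me^{-O(\sqrt m)}$.

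Every $v\in V$ satisfies $\|v\|_\infty\ll m^{-1/2}\|v\|_2$. Hence all $X'\in\mathcal X'$ satisfy
$$X'_k\ge-4-O(m^{-1/2}),\qquad\sum X'_k=O(\sqrt m).$$

Define $\mathsf C:\mathbb R^{m-2}\to\mathbb R^m$ by
$$(\mathsf Cz)_k=z_k+2z_{k-1}+z_{k-2},$$
with $z_j=0$ outside $1\le j\le m-2$. On generating polynomials this is multiplication by $(1+t)^2$. So $\mathsf C$ is a bijection onto $V^\perp$.

The first $m-2$ coordinates of $\mathsf C$ form a triangular map of determinant $1$. The space $V^\perp$ is the graph over those coordinates of a $2\times(m-2)$ matrix $G$ with entries $O(m)$. So $\mathsf C$ multiplies volume by $\det(I_2+GG^{\mathsf T})^{1/2}=m^{O(1)}$. Therefore the open set
$$Z=\mathsf C^{-1}(\mathcal X')\times(0,1)^2\subset\mathbb R^m$$
has volume at least $(4e)^me^{-O(\sqrt m)}$. Since $\mathsf C$ multiplies the sum of the coordinates by $4$, we have $\sum z_k=O(\sqrt m)$ on $Z$.

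Every concatenation of vectors from $Z$ satisfies
$$z_{k-1}+2z_k+z_{k+1}\ge-4-O(m^{-1/2}).$$
Indeed, replacing the last two entries of each block by $0$ can only decrease these sums, and it turns them into coordinates of elements of $\mathcal X'$.

Since $\lambda<256$, we can choose $\theta$ with
$$1+\tfrac14\log\lambda<\theta<1+\log4.$$
Let $\Omega$ be the image of $Z$ under $u_k=e^{-\theta-z_k}$. Its volume is at least $(4e^{1-\theta})^me^{-O(\sqrt m)}$, which tends to infinity. For large $m$, every concatenation satisfies
$$u_{k-1}u_k^2u_{k+1}\le e^{4-4\theta+O(m^{-1/2})}\le1/\lambda.\qquad∎$$

### Proof of Theorem 2 for $\lambda<256$

Choose $\lambda'$ with $\max(\lambda,16)<\lambda'<256$. Apply Lemma 8 to $\lambda'$, with some $m\ge5$. For large $N$, the set $\Omega$ contains a union $\Omega'$ of exactly $2N^m$ half-open cubes of the grid $N^{-1}\mathbb Z^m$. This union has volume $2$.

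Regard each cube as a word of $m$ intervals. Take as words of a scheme all prefixes of concatenations of these words.

Choose successive blocks of $(u_0,u_1,\dots)$ independently and uniformly from $\Omega'$. Let $W(B_0,\dots,B_k)$ be the constant value of the joint density of $(u_0,\dots,u_k)$ on $B_0\times\dots\times B_k$. These weights are consistent, and they are $\asymp2^{-k/m}$. So (S1) and (S2) hold with $T_k=2^{k/m}$.

Multiplying the inequalities (5.1) gives
$$u_0\cdots u_k\ll(\lambda')^{-k/4}\le2^{-k}\le T_k^{-5},$$
which is (S3).

By Proposition 5, almost every $\alpha$ has a decomposition (4.1) with $|d_k-R_{k-1}R_k|\le1$ and
$$\frac{R_{k+1}R_{k+2}}{R_{k-1}R_k}=\frac1{u_{k-1}u_k^2u_{k+1}}\ge\lambda'.$$
Hence $d_{k+2}\ge\lambda d_k$ for all large $k$, and both summands lie in $J_\lambda$. ∎

## References

1. T. W. Cusick, *Sums and products of continued fractions*, Proc. Amer. Math. Soc. 27 (1971), 35–38.
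2. D. Gayfulin and E. Nesharim, *Every real number is a sum of two real numbers with diverging partial quotients*, arXiv:2507.04521.
3. D. Gayfulin and E. Nesharim, *Sums of Laurent series with bounded partial quotients*, arXiv:2511.11832.
4. I. J. Good, *The fractional dimensional theory of continued fractions*, Proc. Cambridge Philos. Soc. 37 (1941), 199–228.
5. M. Hall, Jr., *On the sum and product of continued fractions*, Ann. of Math. (2) 48 (1947), 966–993.
6. A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.
7. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
8. Y. Nakajima, H. Takahasi and B. Wang, *Hausdorff dimension of sets of numbers whose continued fractions contain arbitrarily long arithmetic progressions*, arXiv:2601.12737.
9. G. Ramharter, *Eine Bemerkung über gewisse Nullmengen von Kettenbrüchen*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 28 (1985), 11–15.
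10. N. Shulga, *On a conjecture of Cusick on a sum of Cantor sets*, arXiv:2411.17379.
11. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
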